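# The Cofinality of the Symmetric Group and Groupwise Dense Ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that the cofinality of the group of all permutations of the natural numbers is at least $\mathfrak g_f$, the groupwise density number for ideals. This strengthens the theorem of Brendle and Losada that the cofinality is at least $\mathfrak g$. The bound applies to coverings of the group by subgroups even when these do not form a chain.

## 1. Introduction

Throughout this paper, $S$ is the group of all permutations of $\omega$. Its cofinality $\operatorname{cf}(S)$ is the length of the shortest increasing chain of proper subgroups whose union is $S$. Answering a question of Thomas [13], Brendle and Losada [5] proved that $\mathfrak g\le\operatorname{cf}(S)$. The groupwise density number $\mathfrak g$ has a variant $\mathfrak g_f\ge\mathfrak g$, defined with ideals, and Brendle [4] later showed that the two can differ. As far as we know, it has remained open whether $\mathfrak g_f$ is also a lower bound for $\operatorname{cf}(S)$.

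We show that it is. In fact, whenever $S$ is covered by fewer than $\mathfrak g_f$ subgroups, one of them generates $S$ together with the recursive permutations. The proof also shows that $S$ has the same cofinality as the monoid of all functions from $\omega$ to $\omega$.

Section 2 contains the definitions and the earlier results that we need. In Section 3 we prove that $\mathfrak g_f$ is a lower bound for the size of any covering of ${}^\omega\omega$ by proper subsets with certain closure properties. In Section 4 we obtain such subsets from subgroups of $S$ and draw the conclusions stated above.

## 2. Preliminaries

For $f,g\in{}^\omega\omega$, the notation $f\le^*g$ means that $f(n)\le g(n)$ with only finitely many exceptions. A subset of ${}^\omega\omega$ is *dominating* if it is cofinal under $\le^*$. As usual, $\mathfrak d$ and $\mathfrak b$ are the least sizes of a dominating and of a $\le^*$-unbounded set. If $\mathcal U$ is an ultrafilter on $\omega$, then $f<_{\mathcal U}g$ means that $\{n\mid f(n)<g(n)\}\in\mathcal U$. For an infinite $X\subseteq\omega$ we put
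$$\nu_X(n)=\min\{x\in X\mid x>n\}.$$

A family $\mathcal G$ of infinite subsets of $\omega$ is *groupwise dense* if it has the following two properties.

1. Every infinite set almost included in a member of $\mathcal G$ belongs to $\mathcal G$.
2. For every partition of $\omega$ into finite intervals, some member of $\mathcal G$ includes infinitely many of the intervals.

The cardinal $\mathfrak g$, introduced in [2], is the least number of groupwise dense families having no common member.

A *groupwise dense ideal* is an ideal on $\omega$ that contains all finite sets and whose infinite members form a groupwise dense family. The cardinal $\mathfrak g_f$, studied in [8], is the least number of groupwise dense ideals having no infinite common member. Clearly $\mathfrak g\le\mathfrak g_f$.

The next theorem collects results of Macpherson and Neumann, of Brendle and Losada, and of Sharp and Thomas, in that order.

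**Theorem 1** [7, 5, 11]. *The cardinal $\operatorname{cf}(S)$ is regular and uncountable, and $\mathfrak g\le\operatorname{cf}(S)\le\mathfrak d$.*

Replacing $\mathfrak g$ by $\mathfrak g_f$ here is a real improvement, by the following theorem of Brendle.

**Theorem 2** [4]. *It is consistent, relative to ZFC, that $\mathfrak g<\mathfrak g_f$.*

For $A\subseteq\omega$, we identify $\operatorname{Sym}(A)$ with the group of those members of $S$ that fix every point outside $A$. A *moiety* is an infinite subset of $\omega$ with infinite complement. We need two algebraic facts, the first due to Ore and the second to Dixon, Neumann, and Thomas.

**Proposition 3** [10, 6].

(a) *Every permutation of a countably infinite set is a commutator of two permutations of that set.*

(b) *If $A\cup B=\omega$ and $A\cap B$ is infinite, then $\operatorname{Sym}(A)$ and $\operatorname{Sym}(B)$ together generate $S$.*

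Finally, we fix some coding. Let $\langle\cdot,\cdot\rangle$ be a recursive bijection from $\omega\times\omega$ to $\omega$. Longer tuples are bracketed to the right, so that
$$\langle a,b,c\rangle=\langle a,\langle b,c\rangle\rangle,\qquad \langle a,b,c,d\rangle=\langle a,\langle b,c,d\rangle\rangle.$$
For $f,g\in{}^\omega\omega$, we write $\langle f,g\rangle$ for the function $n\mapsto\langle f(n),g(n)\rangle$. We also fix an effective coding of finite sequences by natural numbers, and we let $\bar f(n)$ be the code of $(f(0),\dots,f(n))$. Recursive functions are always total. A *Turing ideal* is a nonempty subset of ${}^\omega\omega$ that is closed under the operation $\langle f,g\rangle$ and contains every function recursive in one of its members.

## 3. Closed Classes and Groupwise Dense Ideals

Call $M\subseteq{}^\omega\omega$ a *closed class* if it contains all recursive functions and if, whenever it contains $f$ and $g$, it also contains
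$$g\circ f,\qquad \langle f,g\rangle,\qquad\text{and}\qquad \bar f.$$
It is *proper* if $M\ne{}^\omega\omega$. Every Turing ideal is a closed class.

If $f_1,\dots,f_k$ belong to a closed class $M$ and $\varphi$ is recursive, then $M$ contains the function $n\mapsto\varphi(n,f_1(n),\dots,f_k(n))$. This observation uses only composition and pairing. It shows, in particular, that $M$ is closed under pointwise maxima and under finite modifications.

We shall show that each proper closed class omits $\nu_X$ for all the infinite sets $X$ in some groupwise dense ideal. The argument depends on whether the class is dominating, and we need one lemma for each case. The first comes from the proof, by Blass and Mildenberger, that ultrapowers of $\omega$ have cofinality at least $\mathfrak g$. We include the short argument.

**Lemma 4** [3]. *Let $\mathcal U$ be a non-principal ultrafilter on $\omega$ and let $g\in{}^\omega\omega$. The finite sets, together with the infinite sets $X$ such that $g<_{\mathcal U}\nu_X$, form a groupwise dense ideal.*

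*Proof.* Shrinking $X$ can only increase $\nu_X$, a finite change in $X$ affects only finitely many values of $\nu_X$, and $\nu_{X\cup Y}=\min\{\nu_X,\nu_Y\}$. So the family is an ideal.

Given a partition of $\omega$ into finite intervals, choose from it an increasing sequence of intervals $J_0,J_1,\dots$ such that $g(n)<\min J_{k+1}$ whenever $n\le\max J_k$. For $e=0,1$, let $X_e$ be the union of the $J_k$ with $k\equiv e\pmod 2$. If $\max J_{k-1}<n\le\max J_k$ and $e\not\equiv k\pmod 2$, then
$$\nu_{X_e}(n)=\min J_{k+1}>g(n).$$
Thus the two sets $\{n\mid g(n)<\nu_{X_e}(n)\}$ have cofinite union. One of them belongs to $\mathcal U$, and the corresponding $X_e$ belongs to the ideal. $\square$

**Lemma 5.** *Every dominating closed class is a Turing ideal.*

*Proof.* Let $M$ be such a class. Because $M$ is closed under finite modifications, every function is bounded everywhere by a member of $M$.

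Suppose that a machine computes $h$ from an oracle $f\in M$. Choose $t\in M$ so that $t(n)$ exceeds the number of steps in the computation on input $n$ and also exceeds every argument submitted to the oracle in that computation. Define a recursive function $\varphi(n,s)$ as follows. Run the machine on input $n$, with the finite sequence coded by $s$ as oracle, for as many steps as that sequence has terms. If it halts without asking for a value outside the sequence, take its output; otherwise take $0$. Then
$$h(n)=\varphi\bigl(n,\bar f(t(n))\bigr)$$
for all $n$, and so $h\in M$. $\square$

In the dominating case, we code the initial segments of a real into unions of intervals, as Blass did for $\mathfrak g$ in [2]. Since we need an ideal, we must recover the real from an infinite subset of a finite union of such codes, without knowing which code any particular point came from. We do this by an isolated-branch argument of the kind used by Trakhtenbrot [14].

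**Theorem 6.** *For every proper closed class $M$, there is a groupwise dense ideal $\mathcal I$ such that $\nu_X\notin M$ for all infinite $X\in\mathcal I$.*

*Proof.* Suppose first that $M$ is not dominating. Fix $g$ such that no $f\in M$ satisfies $g\le^*f$. The sets
$$A_f=\{n\mid f(n)<g(n)\}\qquad(f\in M)$$
are infinite, and $A_f\cap A_{f'}=A_{\max\{f,f'\}}$. So they all belong to some non-principal ultrafilter $\mathcal U$. Let $\mathcal I$ be the ideal that Lemma 4 associates to $\mathcal U$ and $g$. If $X\in\mathcal I$ is infinite, then $f<_{\mathcal U}g<_{\mathcal U}\nu_X$ for every $f\in M$, and therefore $\nu_X\notin M$.

From now on, suppose that $M$ is dominating. By Lemma 5 it is a Turing ideal. Every function is Turing equivalent to the characteristic function of its graph, so we can fix $r\in{}^\omega2$ with $r\notin M$.

List all finite binary strings recursively and without repetition as $s_0,s_1,\dots$, in order of non-decreasing length. Let $Q$ be the set of strictly increasing $q\in M$ with $q(0)=0$. Each $q\in Q$ assigns to every $y\in\omega$ a string
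$$\sigma_q(y)=s_k,\qquad\text{where } q(k)\le y<q(k+1).$$
For fixed $q$, the length of $\sigma_q(y)$ tends to infinity with $y$. Put
$$X_q=\{y\mid \sigma_q(y)\text{ is an initial segment of }r\}.$$
This is a union of infinitely many of the intervals $[q(k),q(k+1))$. Let $\mathcal I$ be the ideal generated by the finite sets and the sets $X_q$ for $q\in Q$.

To check groupwise density, consider any partition of $\omega$ into finite intervals. Choose $t\in M$ so large that each $[n,t(n))$ includes an interval of the partition. Define $q(0)=0$ and $q(k+1)=t(q(k))$. Then $q$ is strictly increasing and recursive in $t$, so $q\in Q$. The set $X_q$ includes infinitely many intervals of the given partition, as required.

Now suppose, toward a contradiction, that $X\in\mathcal I$ is infinite and $\nu_X\in M$. There are $q_1,\dots,q_m\in Q$ such that
$$Y=X\cap(X_{q_1}\cup\dots\cup X_{q_m})$$
differs from $X$ by only a finite set. Choose $z\in M$ in which $\nu_X,q_1,\dots,q_m$ are all recursive. Then $X$ and hence $Y$ are recursive in $z$. Consider the set
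$$K=\{x\in{}^\omega2\mid(\forall y\in Y)(\exists i)\ \sigma_{q_i}(y)\text{ is an initial segment of }x\}.$$
It contains $r$, by the definition of $Y$.

We claim that $K$ has at most $m$ elements. Otherwise, there are $m+1$ elements of $K$ whose restrictions to some $\ell\in\omega$ are distinct. Since $Y$ is infinite, it contains a $y$ for which all $m$ of the strings $\sigma_{q_i}(y)$ have length at least $\ell$. Two of our $m+1$ elements must extend the same one of these strings, contrary to the choice of $\ell$.

Let $T$ consist of the finite binary strings $u$ such that, for each $y\in Y$ smaller than the length of $u$, one of the strings $\sigma_{q_i}(y)$ is comparable with $u$. Then $T$ is a tree, it is recursive in $z$, and its set of infinite branches is $K$. As $K$ is finite, $r$ has an initial segment $u_0$ that no other element of $K$ extends.

We can now compute $r$ from $z$. Given $n$, search for an $\ell$, greater than both $n$ and the length of $u_0$, such that all strings of length $\ell$ in $T$ that extend $u_0$ have the same value at $n$. Such an $\ell$ exists, for otherwise König's lemma would give a branch extending $u_0$ with value $1-r(n)$ at $n$. The common value is $r(n)$, because $r{\restriction}\ell$ is among these strings. Thus $r$ is recursive in $z\in M$, contrary to $r\notin M$. $\square$

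**Corollary 7.** *The set ${}^\omega\omega$ is not the union of fewer than $\mathfrak g_f$ proper closed classes. In particular, it is not the union of fewer than $\mathfrak g_f$ proper Turing ideals.*

*Proof.* Apply Theorem 6 to each of the classes. The resulting ideals have an infinite common member $X$, and $\nu_X$ lies in none of the classes. $\square$

Fewer than $2^{\aleph_0}$ functions always generate a proper Turing ideal. So Corollary 7 includes Mildenberger's inequality $\mathfrak g_f\le\operatorname{cf}(2^{\aleph_0})$ from [8].

## 4. The Symmetric Group

To apply Corollary 7, we must extract a closed class of functions from a group of permutations. We make an arbitrary function one-to-one by retaining its argument along with its value, and we remove unwanted intermediate values by running part of a computation backward. This is the device used by Bennett [1] for reversible computation.

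Until the end of the proof of Lemma 10, let $H$ be a subgroup of $S$ that contains all the recursive permutations. Say that a one-to-one function $j:\omega\to\omega$ is *realized* if there is $\pi\in H$ such that
$$\pi(2n)=2j(n)\qquad\text{for all }n.$$
Nothing is required of $\pi$ on the odd numbers.

**Lemma 8.** *Let $j,k:\omega\to\omega$ be one-to-one.*

(a) *If $j$ is recursive and has recursive range, then $j$ is realized.*

(b) *If $j$ and $k$ are realized, then so is $j\circ k$.*

(c) *If $j$ and $j\circ k$ are realized, then so is $k$.*

*Proof.* For (a), extend $2n\mapsto2j(n)$ by mapping the odd numbers, in increasing order, onto the complement of $\{2j(n)\mid n\in\omega\}$. That complement is infinite and recursive, so the result is a recursive permutation. For (b), multiply the two realizing permutations. For (c), if $\pi$ realizes $j$ and $\rho$ realizes $j\circ k$, then $\pi^{-1}\rho$ realizes $k$. $\square$

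For any $f\in{}^\omega\omega$, define a one-to-one function $j_f$ by
$$j_f(\langle n,w\rangle)=\langle f(n),n,w\rangle.$$
The component $w$ lets us carry other data along while $f$ is evaluated. Put
$$C(H)=\{f\mid j_f\text{ is realized}\}\qquad\text{and}\qquad M(H)=\{f\mid\bar f\in C(H)\}.$$

**Lemma 9.** *$M(H)$ is a closed class, and $M(H)\subseteq C(H)$.*

*Proof.* We begin by showing that $C(H)$ contains the recursive functions and is closed under composition and pairing. If $f$ is recursive, then $j_f$ is recursive and has recursive range, so $f\in C(H)$ by Lemma 8(a).

For $f\in C(H)$, define
$$k_f(\langle y,n,w\rangle)=\langle y,f(n),n,w\rangle.$$
This function is the composite of the three maps
$$\langle y,n,w\rangle\longmapsto\langle n,y,w\rangle\longmapsto\langle f(n),n,y,w\rangle\longmapsto\langle y,f(n),n,w\rangle.$$
The middle map is $j_f$, and the other two are recursive permutations that rearrange components. So $k_f$ is realized.

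Let $f,g\in C(H)$. Both $j_g\circ j_f$ and $k_f\circ j_{g\circ f}$ send $\langle n,w\rangle$ to $\langle g(f(n)),f(n),n,w\rangle$. Therefore
$$k_f\circ j_{g\circ f}=j_g\circ j_f,$$
and parts (b) and (c) of Lemma 8 give $g\circ f\in C(H)$. Next, $k_g\circ j_f$ sends $\langle n,w\rangle$ to $\langle f(n),g(n),n,w\rangle$. Following it by the recursive permutation $\langle u,v,x\rangle\mapsto\langle\langle u,v\rangle,x\rangle$, we obtain $j_{\langle f,g\rangle}$. So $\langle f,g\rangle\in C(H)$.

As observed at the beginning of Section 3, it follows that $C(H)$ is closed under pointwise application of recursive functions. Since $f(n)$ can be read off from $\bar f(n)$, we get $M(H)\subseteq C(H)$.

It remains to verify the closure properties of $M(H)$. If $f$ is recursive, then so is $\bar f$, and hence $f\in M(H)$. Suppose that $f,g\in M(H)$. If $h$ is either $\bar f$ or $\langle f,g\rangle$, then $\bar h(n)$ is a recursive function of $\bar f(n)$ and $\bar g(n)$, so $h\in M(H)$. Finally, let $h=g\circ f$. The number
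$$f^*(n)=\max\{f(0),\dots,f(n)\}$$
is a recursive function of $\bar f(n)$. So $f^*$, and therefore $\bar g\circ f^*$, belongs to $C(H)$. Since $\bar h(n)$ is a recursive function of $\bar f(n)$ and $\bar g(f^*(n))$, we conclude that $h\in M(H)$. $\square$

The last part of the next proof is the argument of Macpherson and Neumann [7] for groups that induce all permutations of a moiety.

**Lemma 10.** *If $M(H)={}^\omega\omega$, then $H=S$.*

*Proof.* By Lemma 9, the hypothesis implies that every $j_f$ is realized. We first deduce that every permutation $p$ of $\omega$ is realized. Let $e(n)=\langle n,0\rangle$ and $\tau(\langle u,v,w\rangle)=\langle v,u,w\rangle$. Both are realized, by Lemma 8(a). Hence so is $j=\tau\circ j_{p^{-1}}\circ e$, which is given by
$$j(n)=\langle n,p^{-1}(n),0\rangle.$$
Now $j(p(n))=\langle p(n),n,0\rangle=j_p(e(n))$. So $j\circ p$ is realized, and by Lemma 8(c) so is $p$.

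Thus every permutation of the set of even numbers extends to a member of $H$. Any recursive moiety is the image of the set of even numbers under a recursive permutation. By conjugation, every permutation of a recursive moiety extends to a member of $H$.

Partition $\omega$ into three infinite recursive sets $A,B,D$, and let $a$ and $b$ be any permutations of $D$. Applying the preceding paragraph to $A\cup D$, we find $\alpha\in H$ that agrees with $a$ on $D$ and is the identity on $A$. Similarly, there is $\beta\in H$ that agrees with $b$ on $D$ and is the identity on $B$. Both $\alpha$ and $\beta$ map each of $A,B,D$ onto itself. So their commutator is the identity on $A\cup B$ and agrees on $D$ with the commutator of $a$ and $b$. By Proposition 3(a), $\operatorname{Sym}(D)\subseteq H$.

Conjugating again by recursive permutations, we see that $H$ includes $\operatorname{Sym}(A\cup D)$ and $\operatorname{Sym}(B\cup D)$. By Proposition 3(b), $H=S$. $\square$

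**Theorem 11.** *If $S$ is the union of fewer than $\mathfrak g_f$ subgroups, then one of these subgroups, together with the recursive permutations, generates $S$.*

*Proof.* Suppose that $S=\bigcup_{\xi<\kappa}G_\xi$, where $\kappa<\mathfrak g_f$. Let $H_\xi$ be the subgroup generated by $G_\xi$ and the recursive permutations. By Lemma 9, each $M(H_\xi)$ is a closed class.

These classes cover ${}^\omega\omega$. Indeed, for any $f$, the map $2n\mapsto 2j_{\bar f}(n)$ is a bijection between two moieties, so it extends to a permutation of $\omega$. That permutation belongs to some $H_\xi$, and then $f\in M(H_\xi)$.

By Corollary 7, some $M(H_\xi)$ is all of ${}^\omega\omega$. By Lemma 10, the corresponding $H_\xi$ is $S$. $\square$

**Corollary 12.** $\mathfrak g_f\le\operatorname{cf}(S)$.

*Proof.* Write $S$ as the union of an increasing chain of proper subgroups of length $\operatorname{cf}(S)$. This length is regular and uncountable, and there are only countably many recursive permutations. So, after discarding an initial segment of the chain, we may assume that every subgroup in it contains them all. If $\operatorname{cf}(S)<\mathfrak g_f$, then by Theorem 11 one of these subgroups is $S$, a contradiction. $\square$

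The passage from subgroups to closed classes loses no information about the cofinality.

**Corollary 13.** *The following three cardinals are equal:*

1. *$\operatorname{cf}(S)$;*
2. *the least length of an increasing chain of proper closed classes with union ${}^\omega\omega$;*
3. *the least length of an increasing chain of proper submonoids of $({}^\omega\omega,\circ)$ with union ${}^\omega\omega$.*

*Proof.* Take a chain of subgroups $H_\xi$ as in the proof of Corollary 12. The closed classes $M(H_\xi)$ increase with $\xi$. They are proper by Lemma 10, and they cover ${}^\omega\omega$ as in the proof of Theorem 11. So the second cardinal is at most the first. Closed classes are submonoids, so the third is at most the second.

Now let $(N_\xi)$ be an increasing chain of proper submonoids with union ${}^\omega\omega$. The groups
$$G_\xi=\{\pi\in S\mid \pi,\pi^{-1}\in N_\xi\}$$
form a chain with union $S$, and it suffices to show that they are proper. Fix a function $p:\omega\to\omega$ that takes every value infinitely often on the even numbers, and let $d(n)=2n$. Given $f\in{}^\omega\omega$, choose distinct even numbers $a_n$ with $p(a_n)=f(n)$, and extend $2n\mapsto a_n$ to a permutation $\pi$. Then $f=p\circ\pi\circ d$. Thus, if some $G_\xi$ were all of $S$, any $N_\eta$ with $\eta\ge\xi$ that contains $p$ and $d$ would be all of ${}^\omega\omega$. $\square$

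**Remark.** The inequality in Corollary 12 can be strict. Shelah [12] proved that $\mathfrak g_f\le\mathfrak b^+$, while Mildenberger and Shelah [9] proved the consistency of $\mathfrak b^+<\operatorname{cf}(S)$.

It is also consistent that $\operatorname{cf}(S)<\mathfrak b$ (see [11]), and in that situation the cofinality has a purely recursion-theoretic description. A union of fewer than $\mathfrak b$ non-dominating sets is not dominating. So, by Lemma 5, a shortest chain in part 2 of Corollary 13 eventually consists of Turing ideals. Hence, when $\operatorname{cf}(S)<\mathfrak b$, the cofinality of $S$ is exactly the least length of an increasing chain of proper Turing ideals whose union is ${}^\omega\omega$.
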